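\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\KK}{\mathbb K}
\newcommand{\K}{\mathrm K}
\newcommand{\HH}{\mathrm H}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\E}{\mathsf E}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}

\newtheorem{lm}{Lemma}[section]
\newtheorem{tm}[lm]{Theorem}
\newtheorem{prop}[lm]{Proposition}
\newtheorem{cl}[lm]{Corollary}
\newtheorem{assum}[lm]{Assumption}
\newtheorem*{tm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[lm]{Definition}

\begin{document}

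\title[Morava K-theory and invariants of motivic summands]{Morava K-theory and cohomological invariants of motivic summands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lavrenov and Sechin conjectured that the first non-split Morava motive of a Chow motive is a sum of invertible motives attached to Galois cohomology classes. We prove this at the prime $2$, with coefficients extended to $\overline\FF_2$, for all heights and all direct summands of motives of projective homogeneous varieties of inner type. For odd primes we obtain the decomposition into invertible motives and the existence of a non-zero invariant.
\end{abstract}

\section{Introduction}

\subsection{State of the art}
Morava K-theory of height $n$ is expected to detect cohomological invariants of degree $n+1$. In height $1$ this is seen in Panin's description of K-theory of twisted flag varieties by Tits algebras~\cite{Pa}. Sechin and Semenov showed that height $2$ detects triviality of the Rost invariant, and treated quadrics in all heights~\cite{SeSe}. Lavrenov and Petrov proved that Tits algebras and Rost invariants classify the $\K(2)$-motives of varieties of Borel subgroups~\cite{LP}.

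These results concern whole varieties, whose invariants are supplied by the underlying torsor. A \emph{direct summand} of a motive may split long before the torsor does, and no invariant comes with it. Invariants have been constructed for binary motives by Izhboldin and Vishik~\cite{IV}, and for motives of Rost type by Semenov~\cite{Sem}.

\subsection{Overview of invertible Morava motives}
Lavrenov and Sechin~\cite{LS} attached an invertible $\K(n)$-motive $L_\alpha$ to each $\alpha\in\HH^{n+1}(k,\ZZ/2)$. It becomes trivial exactly over the fields which kill $\alpha$. Assuming that such motives exist for all coefficients $\ZZ/p^r$, they proposed the following way to find invariants of motives.

\begin{conj*}[Lavrenov--Sechin]
Let $k$ be a field of characteristic $0$ containing all $p$-power roots of unity, and $M$ a geometrically split Chow motive. If the $\K(m)$-motives of $M$ are split for $0\le m<n$, then its $\K(n)$-motive is a sum of Tate twists of motives $L_\alpha$ with $\alpha\in\HH^{n+1}(k,\ZZ/p^r)$, $r\geq1$.
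\end{conj*}

The case they single out is that of direct summands of motives of projective homogeneous varieties of inner type. Here $n=1$ follows from~\cite{Pa}. In~\cite{LS} the conjecture is proved for whole quadrics, and for summands of quadrics when $n\le3$. For general $n$ it is shown there that some Morava motive of a non-split summand of a quadric is a non-split sum of invertible motives, but these are not identified. Some motives of exceptional groups are also covered, see the references in~\cite{LS}.

\subsection{Statement of results}
Let $\KK(n)$ be Morava K-theory with coefficient ring $\overline\FF_p[u^{\pm1}]$, where $u^{p^n-1}=v_n$. Let $\cK(M)$ be the group of those classes in $\HH^{n+1}(k,\QQ_p/\ZZ_p)$ which vanish over every field splitting $M$.

\begin{tm*}[Theorems~\ref{tm:main} and~\ref{tm:main2}]
Let $k$ be as in the conjecture, and let $M$ be a direct summand of the Chow motive, with $\ZZ_{(p)}$-coefficients, of a projective homogeneous variety of inner type. Assume that the $\K(n-1)$-motive of $M$ is split, where $n\ge1$.
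\begin{enumerate}
\item The $\KK(n)$-motive of $M$ is a direct sum of invertible motives. They generate a finite $p$-group $\Gamma$, which is trivial if and only if $\cK(M)=0$.
\item Let $p=2$. Then $|\Gamma|=|\cK(M)|$. For every $L\in\Gamma$ there is $\alpha\in\cK(M)$ such that $L$ and $\alpha$ have the same order over every field extension of $k$. If this order over $k$ is at most $2$, then $L=L_\alpha$.
\end{enumerate}
\end{tm*}

In particular, every non-split summand has a non-zero cohomological invariant, at every prime (Corollary~\ref{cl:inv}). If $p=2$ and $\Gamma$ is killed by $2$, the decomposition holds with the usual coefficients $\FF_2[v_n^{\pm1}]$, exactly as conjectured.

For classes of higher order the motives $L_\alpha$ are only announced in~\cite{LS}, so we identify the summands by their splitting fields. Two things are not proved here. We do not treat Chow motives which do not come from homogeneous varieties, and for odd $p$ we do not match individual summands with individual classes.

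\subsection{Plan of the proof}
The starting point is the method of~\cite{LP}, which builds on~\cite{PS}. To study a motive which splits over the function field of $X$, one multiplies it by $X$. Rational cycles are then compared with morphisms of comodules over the Hopf algebra of irrational elements, and errors are controlled by the topological filtration.

In~\cite{LP} the variety $X$ is generically split. For a summand $M$ we can only arrange that the upper motive $U$ of $X$ is generically split. We construct a Hopf algebra $H$ in this situation, and bound the codimension of the first Tate motive in $U$ from both sides by
$$
b=\frac{p^n-1}{p-1}.
$$

\begin{tm*}[Theorems~\ref{tm:upper} and~\ref{tm:lower}]
If the $\K(n)$-motive of $U$ is not split, then $\overline U$ has a Tate summand of positive codimension at most $b$. If $U$ is indecomposable and its $\K(n-1)$-motive is split, then there is no such summand of codimension less than $b$, and the number of those of codimension $b$ is at most $\dim\cK(M)[p]$.
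\end{tm*}

The first bound uses Vishik's symmetric operations~\cite{Vi}. It is modelled on the implication arguments for finite $H$-spaces of Browder~\cite{Br} and Kane~\cite{Kan}. The second uses the \v Cech simplicial scheme and the Beilinson--Lichtenbaum theorem, as in~\cite{Vo,IV,Sem}, with quotients of $\MGL$ in place of Milnor operations. A tower of function fields in the style of Merkurjev then shows that $H$ is a group algebra.

\subsection{Organization of the paper}
Sections~\ref{sec:inv} and~\ref{sec:mot} collect the results we quote and reduce the problem to an upper motive. The Hopf algebra is constructed in Section~\ref{sec:hopf}. The two bounds are proved in Sections~\ref{sec:top} and~\ref{sec:coh}, and the main theorems in Section~\ref{sec:res}.

\section{Background on cohomological invariants}
\label{sec:inv}

\subsection{Symbols}
All fields have characteristic $0$ and contain all $p$-power roots of unity, so we omit Tate twists in Galois cohomology. By the norm residue theorem~\cite{Vo}, the group $\HH^i(k,\ZZ/p)$ is generated by symbols and equals the $p$-torsion of $\HH^i(k,\QQ_p/\ZZ_p)$.

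\begin{tm}[{\cite{SJ,Vo}, \cite[Theorem~2.1]{MS}, \cite[Proposition~6.2]{SeSe}}]
\label{tm:norm}
Let $\beta\in\HH^i(k,\ZZ/p)$ be a non-zero symbol, $i\ge2$. There is a smooth projective geometrically integral variety $Y_\beta$, a norm variety, with the following properties.
\begin{enumerate}
\item Its class in $\K(i-1)^*(\pt)$ is invertible.
\item The kernel of $\HH^i(k,\ZZ/p)\to\HH^i(k(Y_\beta),\ZZ/p)$ is generated by $\beta$.
\item Its motive contains the Rost motive $R_\beta$ of rank $p$, which splits over every field killing $\beta$. The $\K(m)$-motive of $R_\beta$ is split for $m<i-1$, and $\K(i-1)^*(R_\beta)\to\K(i-1)^*(\overline R_\beta)$ is not surjective.
\end{enumerate}
\end{tm}

Every non-zero class becomes a non-zero symbol over some extension. Indeed, write it as a sum of symbols, kill them one at a time by norm varieties, and apply (2) to the step at which the class dies.

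\subsection{Quadrics}
Let $p=2$.

\begin{tm}
\label{tm:quad}
Let $\varphi$ be an anisotropic quadratic form over $k$.
\begin{enumerate}
\item {\rm(Orlov--Vishik--Voevodsky~\cite{OVV})} The kernel of $\HH^i(k,\QQ_2/\ZZ_2)\to\HH^i(k(\varphi),\QQ_2/\ZZ_2)$ is zero if $\dim\varphi>2^i$. If $\varphi$ is similar to an $i$-fold Pfister form, it is generated by the symbol of that form.
\item {\rm(Kahn--Sujatha~\cite{KS})} If $\varphi$ is a Pfister form, every class in $\HH^i(k(\varphi),\QQ_2/\ZZ_2)$ which is unramified over $k$ comes from $k$.
\end{enumerate}
\end{tm}

\begin{tm}[Lavrenov--Sechin~\cite{LS}]
\label{tm:LS}
There is an injective homomorphism $\alpha\mapsto L_\alpha$ from $\HH^{n+1}(k,\ZZ/2)$ to the Picard group of $\K(n)$-motives, natural in $k$. Up to a Tate twist, $L_\alpha$ is a summand of the motive of a quadric.
\end{tm}

\section{Background on oriented cohomology theories}
\label{sec:mot}

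\subsection{Rational elements}
Let $\Omega^*$ be algebraic cobordism~\cite{LM} tensored with $\ZZ_{(p)}$, and $\LL=\Omega^*(\pt)$. Choose polynomial generators of $\LL$ which include the Hazewinkel generators $v_i\in\LL^{1-p^i}$, and put $I(m)=(p,v_1,\dots,v_{m-1})$, $I(0)=0$. A free theory is one of the form $A^*=\Omega^*\otimes_\LL A^*(\pt)$. Examples are $\K(n)$, with coefficients $\FF_p[v_n^{\pm1}]$, and $\KK(n)$, as well as $\K(0)=\mathrm{CH}\otimes\QQ$ and $\Ch=\mathrm{CH}/p$.

For a geometrically split $A$-motive $M$ write $V(M)=A^*(\overline M)$, and let $\Rat(M)\subseteq V(M)$ be the image of $A^*(M)$. We regard rational correspondences, of any degree, as linear maps between the modules $V(M)$. For a geometrically integral variety $X$, restriction to the generic point gives an augmentation $\e\colon V(X)\to A^*(\pt)$ with nilpotent kernel. Put $\Rat(X)^+=\Rat(X)\cap\ker\e$.

Projective homogeneous varieties satisfy Rost nilpotence in every free theory~\cite[Corollary~4.5]{GV}. Hence decompositions and isomorphisms of their summands may be constructed at the level of rational cycles. For varieties of inner type, decompositions and isomorphisms lift from $\Ch$ to $\mathrm{CH}\otimes\ZZ_{(p)}$~\cite{SZ}, and further to $\Omega$~\cite{VY}. We use the same letter for all versions of a motive.

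\subsection{Upper motives}
Consider $\Ch$-motives, and let $G$ be a semi-simple group of inner type. We use the following results of Karpenko~\cite{Kar}. Summands of projective $G$-homogeneous varieties satisfy the Krull--Schmidt principle. Each indecomposable one is a twist of the upper motive $U(Y)$ of a projective $G$-homogeneous variety $Y$. Write $Y\succeq Y'$ if $Y'_{k(Y)}$ has a zero-cycle of degree prime to $p$. Then $U(Y)\cong U(Y')$ if and only if $Y\succeq Y'\succeq Y$.

These results also apply to products. Indeed, $Y\times Y'$ is $(G\times G)$-homogeneous, and it has the same upper motive as the $G$-homogeneous variety whose type is the union of the types of $Y$ and $Y'$.

\begin{lm}
\label{lm:red}
Let $M\neq0$ be a summand of a projective $G$-homogeneous variety. There is a projective $G$-homogeneous variety $X$ such that $M$ and $U=U(X)$ split over $k(X)$, and a twist of $U$ is a summand of a tensor power of $M$.
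\end{lm}

\begin{proof}
Consider the varieties $Y$ such that a twist of $U(Y)$ is a summand of some $M^{\otimes r}$. They form a finite set. It is directed under $\succeq$, because $U(Y)\otimes U(Y')$ contains $U(Y\times Y')$. Let $X$ be a greatest element.

If a twist of $U(Y)$ is a summand of $M\otimes U$, then $Y$ lies in our set, so $X\succeq Y$. Over $k(Y)$ the motive $M\otimes U$ has a Tate summand, so $Y\succeq X$. Thus $M\otimes U$ is a sum of $\mathrm{rk}\,M$ twists of $U$.

Let $t(-)$ count Tate summands over $k(X)$. An indecomposable summand which is not a Tate motive lives on a variety without zero-cycles of degree prime to $p$. Its tensor products therefore have no Tate summands, and $t$ is multiplicative. So $t(M)\,t(U)=\mathrm{rk}\,M\cdot t(U)$, with $t(U)\geq1$. Hence $M$ splits over $k(X)$, and so does $U$.
\end{proof}

\begin{assum}
\label{assum}
From now on $X$ is a projective homogeneous variety of inner type, $F=k(X)$, and $U=(X,\pi)$ is an upper summand of its $\Omega$-motive which splits over $F$.
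\end{assum}

This assumption persists under field extensions, and when $U$ is replaced by its indecomposable upper summand. Fix a homogeneous basis $u_c$ of $V(U)=\pi V(X)$, with $u_0=\pi(1)$ and $d_c=\deg u_c>0$ for $c\neq0$. We call the $u_c$ the \emph{cells} of $U$. The complementary summand has only cells of positive degree, so $\e\pi=\e$.

Suppose that an $A$-motive $M$ splits over $F$. The map $A^*(M\otimes X)\to A^*(M_F)$ is surjective. Hence each $m\in V(M)$ has a \emph{lift} $\hat m\in\Rat(M\otimes X)$ with $(1\otimes\e)\hat m=m$. We write $\langle-,-\rangle$ for contraction of $M^\vee$ with $M$.

\begin{lm}
\label{lm:LH}
\begin{enumerate}
\item The lifts $\hat u_c$ form a basis of $\Rat(U\otimes X)$ over $\Rat(X)$, and they define an isomorphism $U\otimes X\cong\bigoplus_cX(d_c)$.
\item If the $\Ch$-motive $U$ is indecomposable, then $\Ch^d(\overline U)$ has no non-zero rational elements for $d>0$.
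\end{enumerate}
\end{lm}

\begin{proof}
(1) Let $u^c$ be the dual basis. The matrix $\langle\hat u^c,\hat u_{c'}\rangle$ has entries in $\Rat(X)$ and is the identity modulo the nilpotent ideal $\Rat(X)^+$. So it is invertible over $\Rat(X)$. This gives the first claim, and Rost nilpotence gives the second.

(2) Let $x\ne0$ be rational, and choose $y\in\Ch_d(\overline U)$ with $\langle x,y\rangle=1$. A lift of $y$ gives a morphism $U(d)\to U$, and multiplication by $x$ gives a morphism $U\to U(d)$. Their composite fixes the class of a point. It is thus a non-nilpotent endomorphism of the indecomposable motive $U(d)$, hence an automorphism. Then $U(d)$ is a summand of $U$, which is impossible by degrees.
\end{proof}

\subsection{The power operation}
Put $\FF=\overline\FF_p$. When working with $\KK(n)$ we set $u=1$ and write $V_\FF$, $\Rat_\FF$, and so on. The formal group law over $\FF$ satisfies $[p](t)=t^{p^n}+\cdots$. Let $W$ be the integral polynomial
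$$
W(x_1,x_2,\dots)=\tfrac1p\Big(\big(\textstyle\sum_sx_s\big)^p-\sum_sx_s^p\Big).
$$

\begin{lm}
\label{lm:P}
For $Z=X^r$ there is a multiplicative map $P\colon V_\Omega(Z)\to V_\FF(Z)[t]/(t^{p^n})$, compatible with pull-backs, such that $P(1)=1$, $P(x)\equiv x^p\bmod t$ and
\begin{equation}
\label{eq:add}
P\big(\textstyle\sum_sx_s\big)=\sum_sP(x_s)+t^{p^n-1}W(x_1,x_2,\dots).
\end{equation}
If $x$ is rational over some field, so are the coefficients of $P(x)$. If moreover $x$ has degree $e$, the coefficient of $t^j$ is the image of an element of $V_\Omega(Z)$ of degree $pe-j$ rational over that field.
\end{lm}

\begin{proof}
Put $\langle p\rangle=[p](t)/t$. Vishik~\cite[Theorem~7.1]{Vi} constructs a ring homomorphism $\mathrm{St}\colon\Omega^*\to\Omega^*[[t]][t^{-1}]$ and an operation $\Phi\colon\Omega^*\to\Omega^*[t^{-1}]$ such that $\mathrm{St}(x)+\langle p\rangle\Phi(x)$ is a power series with constant term $x^p$. For $x$ of degree $e$ this series has degree $pe$, where $\deg t=1$.

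The ring $V_\Omega(Z)$ is torsion-free. So if a power series $f$ over it equals $\langle p\rangle g$ for a Laurent series $g$, then $g$ is a power series and $f(0)=p\,g(0)$. Therefore Vishik's series is determined modulo $[p](t)$ by two conditions: it is congruent to $\mathrm{St}(x)$ modulo $\langle p\rangle$, and its constant term is $x^p$. It follows that modulo $[p](t)$ it is multiplicative, and additive up to $\langle p\rangle W$. These formulas also extend it to inhomogeneous elements and to $\ZZ_{(p)}$-coefficients. Now map the coefficients to $\FF$.
\end{proof}

\section{The Hopf algebra of irrational elements}
\label{sec:hopf}

\subsection{Construction}
Fix a free theory $A$. Let $\cC$ be the category of $A$-motives over $k$ which split over $F$, with rational cycles as morphisms. Then $V$ is a faithful tensor functor from $\cC$ to free $A^*(\pt)$-modules. Its coend is generated by symbols $\xi\otimes m$, for $M\in\cC$, $\xi\in V(M)^\vee$, $m\in V(M)$, subject to bilinearity and to $\xi\otimes f(m)=f^t(\xi)\otimes m$ for morphisms $f$. It is a commutative Hopf algebra. The product comes from the tensor product, and $\Delta(\xi\otimes m)=\sum_a(\xi\otimes m_a)\otimes(m^a\otimes m)$ for dual bases $m_a,m^a$.

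\begin{df}
Number the factors of $X^{N+1}$ by $0,\dots,N$. Let $r_i$ be the ring homomorphism on $\Rat(X^{N+1})$ which applies $\e$ to the $i$-th factor. Put
$$
H_{A,N}=\Rat(X^{N+1})\Big/\sum_i\ker r_i,\qquad H_A=H_{A,1}.
$$
\end{df}

Let $B\subseteq V(X)$ be the ring of $F$-rational elements. It is the image of $r_1$ on $\Rat(X^2)$.

\begin{prop}
\label{prop:H}
\begin{enumerate}
\item $H_A$ is isomorphic to the coend of $V$.
\item The map $r_1$ induces $H_A\cong B/\Rat(X)^+B$. Elements $x\in B$ and $\pi x$ have the same class, so $V(U)$ surjects onto $H_A$.
\item $H_\Omega$ is a finitely presented $\LL$-module, and $H_A=H_\Omega\otimes_\LL A^*(\pt)$.
\end{enumerate}
\end{prop}

If $X$ is generically split, then $B=V(X)$ and $H_A$ is the ring of irrational elements of~\cite{LP}.

\begin{proof}
Since $\e\pi=\e$, applying $\pi$ to a factor does not change a class in $H_A$. So we may work with $\Rat(U\otimes U)$.

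(1) Send $\xi\otimes m$ to the class $[\xi,m]$ of $\langle\hat\xi,\hat m\rangle\in\Rat(X\times X)$, with $\hat\xi$ on the factor $0$ and $\hat m$ on the factor $1$. A change of lifts changes this cycle by an element of $\ker r_0+\ker r_1$. A product of lifts is a lift, so we get a ring homomorphism from the coend to $H_A$. It is surjective, since $z\in\Rat(U\otimes U)$ has class $[\e,r_1z]$: lift $\e$ by the identity of $U$, and $r_1z$ by $z$.

Conversely, view $z$ as the morphism $f\colon U^\vee\to U$, $\eta\mapsto(1\otimes\eta)z$, and put $\sigma(z)=\e\otimes f(\e)=f^t(\e)\otimes\e$. Here $f(\e)=r_1z$ and $f^t(\e)=r_0z$, so $\sigma$ factors through $H_A$. A lift $\hat\xi$ is a morphism $h\colon M\to U$ with $h^t(\e)=\xi$. Hence $\sigma([\xi,m])=\e\otimes h(m)=\xi\otimes m$.

(2) We have $H_A=B/r_1(\ker r_0)$. This ideal contains $\rho=r_1(\rho\otimes1)$ for $\rho\in\Rat(X)^+$. Conversely, let $z\in\ker r_0$. We may assume $z\in\Rat(X\otimes U)$, and write $z=\sum\rho_c\hat u_c$ with $\rho_c\in\Rat(X)$ by Lemma~\ref{lm:LH}. The condition $r_0z=0$ says that $\e(\rho_c)=0$. Thus $r_1z\in\Rat(X)^+B$.

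(3) Let $Z_A$ be the kernel of $r_0\colon\Rat(U\otimes U)\to V(U)$, so that $H_A=V(U)/r_1(Z_A)$. This map $r_0$ is a surjection onto a free module, so it splits over $\Omega$. Hence $Z_A$ is spanned by the image of $Z_\Omega$. Finally, $\Rat_\Omega(U\otimes U)$ is finitely generated, because cobordism is generated in non-negative codimensions~\cite{LM}. So is its direct summand $Z_\Omega$.
\end{proof}

We denote the augmentation ideal of $H_A$ by $\m_A$. It is nilpotent.

\subsection{Split motives}

\begin{cl}
\label{cl:split}
The $A$-motive of $U$ is split if and only if $\m_A=0$. In this case $\Rat(M)=V(M)$ for all $M\in\cC$.
\end{cl}

\begin{proof}
If $U$ is split, its cells are rational, and $\m_A=0$ by Proposition~\ref{prop:H}(2). If $\m_A=0$, then $B=A^*(\pt)+\Rat(X)^+B$, and iterating gives $B=\Rat(X)$. Both $U$ and $(X,\pi^t)$ split over $F$, so all their cycles are rational. Thus $U$ is split. In particular $\e\in V(U^\vee)$ is rational, and so is every $m=(1\otimes\e\pi)\hat m$.
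\end{proof}

\begin{cl}
\label{cl:tors}
Assume that the $\K(n-1)$-motive of $U$ is split.
\begin{enumerate}
\item A power of $I(n)$ kills $\m_\Omega$. Hence $U$ is split in $\K(m)$ for $m<n$, and in $\Omega[\lambda^{-1}]$ for $\lambda=p,v_1,\dots,v_{n-1}$.
\item The map $\HH^i(k,\QQ_p/\ZZ_p)\to\HH^i(F,\QQ_p/\ZZ_p)$ is injective for $i\le n$.
\end{enumerate}
\end{cl}

\begin{proof}
(1) We argue as in~\cite[Proposition~7.10]{SeSe}. Landweber--Novikov operations preserve $B$ and $\Rat(X)^+$, so they act on the finitely presented module $\m_\Omega$. By Landweber's theorem~\cite{La}, it has a finite filtration with quotients of the form $\LL/I(m)$. Since $\m_\Omega\otimes_\LL\K(n-1)^*(\pt)=0$, Nakayama's lemma shows that the kernel of $\LL\to\K(n-1)^*(\pt)$ is not in its support. This kernel contains $I(m)$ for $m<n$, so only $m\ge n$ occur.

(2) It suffices to treat $\ZZ/p$-coefficients. For $i\le1$ use that $X$ is geometrically integral. For $2\le i\le n$, a non-zero class in the kernel becomes a non-zero symbol $\beta$ after extending $k$. Then $R_\beta$ splits over $F$. By (1) and Corollary~\ref{cl:split}, all its $\K(i-1)$-cycles are rational. This contradicts Theorem~\ref{tm:norm}(3).
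\end{proof}

For the corresponding statement about whole varieties see~\cite{LS}.

\subsection{Comultiplication}
Denote the $N$-fold coproduct by $\Delta^{(N)}$. Define a ring homomorphism
$$
j_N\colon H_A^{\otimes N}\to H_{A,N},\qquad z_1\otimes\dots\otimes z_N\mapsto\prod_{i=1}^Nz_i(x_{i-1},x_i),
$$
where $z(x_i,x_j)$ is the pull-back of $z\in\Rat(X^2)$ along the indicated projection.

\begin{lm}
\label{lm:j}
One has $j_N(\Delta^{(N)}z)=z(x_0,x_N)$. For $A=\KK(n)$ the map $j_N$ is injective.
\end{lm}

\begin{proof}
Let $z=\langle\hat\xi,\hat m\rangle$. The element $\sum_a\hat m_a\hat m^a-\mathrm{id}\otimes1$ of $\Rat(M\otimes M^\vee\otimes X)$ is killed by $\e$. Inserting it at the factors $1,\dots,N-1$ gives the first claim.

Let $\mathbf G=\mathrm{Spec}\,H_\FF$. It acts on $V(M)$ for $M\in\cC$ and fixes the rational elements. To $w\in\Rat(X^{N+1})$ attach the regular function
$$
\Psi(w)(g_0,\dots,g_N)=(\e g_0\pi\otimes\dots\otimes\e g_N\pi)(w)
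$$
on $\mathbf G^{N+1}$. It is invariant under simultaneous right translation. If $r_iw=0$, it vanishes for $g_i=1$, hence everywhere. So $\Psi$ is defined on $H_{\FF,N}$.

For any lift $\hat m$, invariance of $(1\otimes\pi)\hat m$ gives $(1\otimes\e g\pi)\hat m=g^{-1}m$. Apply this on each factor of $\prod_i\langle\hat\xi_i(x_{i-1}),\hat m_i(x_i)\rangle$, using that $\hat m_i\hat\xi_{i+1}$ lifts $m_i\otimes\xi_{i+1}$. We get
$$
\Psi\big(j_N(z_1\otimes\dots\otimes z_N)\big)=\prod_iz_i(g_{i-1}g_i^{-1}).
$$
The map $(g_i)\mapsto(g_{i-1}g_i^{-1})$ has a section, so $\Psi j_N$ is injective.
\end{proof}

The operation $P$ commutes with the $r_i$, and $W(x,y)$ is divisible by $y$. By~\eqref{eq:add}, $P$ therefore descends to maps $H_{\Omega,N}\to H_{\FF,N}[t]/(t^{p^n})$. Lemma~\ref{lm:j} now gives the following rule. If $y\in H_\Omega$ and $\Delta^{(N)}y=\sum_sy_s$ with $y_s=a_{s,1}\otimes\dots\otimes a_{s,N}$, then
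\begin{equation}
\label{eq:DP}
\Delta^{(N)}P(y)=\sum_sP(a_{s,1})\otimes\dots\otimes P(a_{s,N})+t^{p^n-1}W(y_1,y_2,\dots).
\end{equation}

\section{Argument with topological filtration}
\label{sec:top}

Let $\tau^eH_A$ be the submodule spanned by the cells of degree at least $e$. By Proposition~\ref{prop:H}(2) it contains the class of every homogeneous element of $B_\Omega$ of degree at least $e$. So the filtration is multiplicative, $\tau^1=\m$, and $\tau^e=0$ for $e>\dim X$. By Lemma~\ref{lm:P},
\begin{equation}
\label{eq:fil}
\text{the coefficient of $t^j$ in $P(u_c)$ lies in }\tau^{pd_c-j}H_\FF.
\end{equation}

A \emph{tangent vector} is a linear form $\partial\colon H_\FF\to\FF$ which kills $1$ and $\m_\FF^2$. Put $\partial^N=\partial^{\otimes N}\circ\Delta^{(N)}$. In this section we prove the following theorem.

\begin{tm}
\label{tm:upper}
\begin{enumerate}
\item If $\m_\FF\neq0$, then $U$ has a cell with $0<d_c\le b$.
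\item A tangent vector with $\partial^p=\partial$ kills $\tau^{b+1}H_\FF$.
\end{enumerate}
\end{tm}

Both parts rest on one formula. Let $\theta(y)$ be the coefficient of $t^{p^n-1}$ in $P(y)$.

\begin{lm}
\label{lm:impl}
Let $\partial$ be a tangent vector and $N$ a power of $p$. Suppose that $\partial P(a)$ is divisible by $t^\nu$ for all $a\in\m_\Omega$, where $pN\nu\ge p^n$. Then for $y\in\m_\Omega$
$$
\partial^{pN}(\theta y)=-\partial^N(y)^p.
$$
Consequently, if $\partial^N$ is non-zero on $\tau^eH_\FF$ with $e>0$, then $\partial^{pN}$ is non-zero on $\tau^{b+p(e-b)}H_\FF$.
\end{lm}

\begin{proof}
Write $\Delta^{(pN)}y=\sum_sy_s$, where each $y_s$ is a tensor product of elements of $\m_\Omega$ at a non-empty set of positions $T_s\subseteq\ZZ/pN$, and of $1$ elsewhere. Apply $\partial^{\otimes pN}$ to~\eqref{eq:DP}.

The first sum contributes nothing. Indeed, a term with a factor $P(1)=1$ is killed by $\partial$, and any other term becomes divisible by $t^{pN\nu}$.

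A monomial $y_{s_1}\cdots y_{s_p}$ of $W$ is killed unless the sets $T_{s_1},\dots,T_{s_p}$ form a partition of $\ZZ/pN$. In that case its coefficient is $(p-1)!\equiv-1$. By the counit axiom, the values of $\partial^{\otimes T}$ on the $y_s$ with $T_s=T$ add up to $\partial^{|T|}(y)$. Hence
$$
\partial^{pN}(\theta y)=-\sum\partial^{|T_1|}(y)\cdots\partial^{|T_p|}(y),
$$
where the sum is over unordered partitions of $\ZZ/pN$ into $p$ non-empty blocks. The $p$-group $\ZZ/pN$ acts on these partitions by translation and preserves the terms. Only fixed partitions contribute modulo $p$, and the only one is the partition into residue classes modulo $p$. This proves the formula.

For the last claim take $y=u_c$ with $d_c\ge e$ and $\partial^N(u_c)\neq0$. By~\eqref{eq:fil}, $\theta y$ has filtration at least $pe-(p^n-1)=b+p(e-b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:upper}]
(2) Since $P(a)\equiv a^p\bmod t$, we can always take $\nu=1$ and $N=p^{n-1}$. Here $\partial^N=\partial^{pN}=\partial$. So the largest $e$ with $\partial(\tau^e)\neq0$ satisfies $b+p(e-b)\le e$, that is, $e\le b$.

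(1) Suppose that all cells of positive degree have degree greater than $b$. Let $d>b$ be maximal with $\m_\FF=\tau^dH_\FF$. Choose a linear form $\partial\ne0$ which kills $1$ and $\tau^{d+1}$. It is a tangent vector, and it is non-zero on $\tau^d$.

By Nakayama's lemma there is $\lambda\in\LL$ with non-zero image in $\FF$ such that $\lambda\m_\Omega\subseteq\tau^dH_\Omega$. For $a\in\m_\Omega$ write $\lambda a=\sum\lambda_cu_c$ with $d_c\ge d$. Then
$$
P(\lambda)P(a)=\sum_cP(\lambda_c)P(u_c)+t^{p^n-1}W,
$$
where $W\in\m_\FF^2$ and $P(\lambda)$ is a unit. By~\eqref{eq:fil}, $\partial P(a)$ is divisible by $t^{(p-1)d}$.

As $(p-1)d\ge p^n$, Lemma~\ref{lm:impl} applies for every power $N$ of $p$. By induction $\partial^{p^j}$ is non-zero on $\tau^{b+p^j(d-b)}$ for all $j$. This is absurd for large $j$.
\end{proof}

\section{Argument with motivic cohomology}
\label{sec:coh}

Put
$$
\cK=\ker\big(\HH^{n+1}(k,\QQ_p/\ZZ_p)\to\HH^{n+1}(F,\QQ_p/\ZZ_p)\big).
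$$

\begin{tm}
\label{tm:lower}
Assume that the $\Ch$-motive of $U$ is indecomposable and its $\K(n-1)$-motive is split. Then $U$ has no cells with $0<d_c<b$, and at most $\dim\cK[p]$ cells of degree $b$.
\end{tm}

For $n=1$ we have $b=1$. The claim follows from Lemma~\ref{lm:LH}(2) and the embedding of $\mathrm{Pic}(\overline X)/\mathrm{Pic}(X)$ into $\ker(\mathrm{Br}\,k\to\mathrm{Br}\,F)$.

So let $n\geq2$, which implies $n<b$. Let $d$ be the least positive degree of a cell. We may assume that it exists and that $d\le b$.

\subsection{Quotients of $\MGL$}
We localize $\MGL$ at $p$ and use two results from~\cite{Ho}. First, $\Omega^*=\MGL^{2*,*}$ on smooth varieties. Second, the quotient of $\MGL$ by all polynomial generators of $\LL$ is motivic cohomology. Thus $U$ defines a summand of the module $\MGL\wedge X_+$. Let $D$ be the fibre of the structure map $U\to\MGL$.

For $J\subseteq\{1,\dots,n-1\}$ let $\E_J$ be the quotient of $\MGL$ by $p$ and by all generators other than the $v_i$ with $i\in J$. So $\E_\varnothing$ is motivic cohomology modulo $p$. For $J'=J\sqcup\{i\}$, $v=v_i$ and $q=p^i-1$ there is an exact sequence
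\begin{equation}
\label{eq:les}
\E_J^{a-1-2q,\,w-q}\xrightarrow{\ \delta\ }\E_{J'}^{a,w}\xrightarrow{\ v\ }\E_{J'}^{a-2q,\,w-q}\longrightarrow\E_J^{a-2q,\,w-q}.
\end{equation}

\begin{lm}
\label{lm:field}
The maps $\E_{J'}^{**}(k)\to\E_J^{**}(k)$ are surjective. Hence the $v_i$ with $i\in J$, in any order, form a regular sequence on $\E_J^{**}(k)$.
\end{lm}

\begin{proof}
We show by induction on $|J|$ that every class in $\E_J^{**}(k)$ comes from the $p$-completion of $\MGL$. The ring $\E_\varnothing^{**}(k)$ is generated by $k^\times$ and the Bott element. Both lift: we have $\MGL^{1,1}(k)=k^\times\otimes\ZZ_{(p)}$, and a compatible system of $p$-power roots of unity lifts the Bott element.

Given a class in $\E_{J'}^{a,w}(k)$, subtract a lift of its image in $\E_J^{**}(k)$, divide by $v$, and repeat. Each step increases $a-w$, and the groups vanish for $a>w$ by connectivity.
\end{proof}

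\begin{lm}
\label{lm:base}
Let $w<d$. Then $\E_\varnothing^{a,w}(D)=0$ for $a\le w$, and $\E_\varnothing^{w+1,w}(D)$ embeds into the kernel of $\HH^{w+1}(k,\ZZ/p)\to\HH^{w+1}(F,\ZZ/p)$.
\end{lm}

\begin{proof}
Work in Voevodsky's category of motives modulo $p$. Let $\cX$ be the motive of the \v Cech simplicial scheme of $X$, and $D_0$ the fibre of $U\to\cX$. By Lemma~\ref{lm:LH}(1), $D_0\otimes X$ is the sum of the $X(d_c)[2d_c]$ with $c\neq0$. The motive $D_0=D_0\otimes\cX$ is built from the motives $D_0\otimes X^r$ with $r\geq1$. So it has no cohomology in weights less than $d$, and in these weights $D$ may be replaced by the fibre of $\cX\to\ZZ/p$.

The \v Cech scheme is contractible in the \'etale topology. By the Beilinson--Lichtenbaum theorem~\cite{Vo}, the map $\HH^{a,w}(\cX)\to\HH^a(k,\ZZ/p)$ is bijective for $a\le w$ and injective for $a=w+1$. In the latter case its image dies over $F$, since $X(F)\ne\varnothing$. Now use the long exact sequence of $\cX\to\ZZ/p$.
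\end{proof}

\subsection{Comparison with Tate motives}
Put $T_J=\E_J^{**}(k)\otimes_\LL\big(V_\Omega(U)/\LL u_0\big)$. This is what $\E_J^{**}(D)$ would be if $U$ were split. By Corollary~\ref{cl:tors}(1), for $i\in J$ there is a canonical isomorphism
\begin{equation}
\label{eq:loc}
\E_J^{**}(D)[v_i^{-1}]\cong T_J[v_i^{-1}].
\end{equation}
It is compatible with further localization and with shrinking $J$. In weights $w\le d$ we obtain maps
$$
\iota_J\colon\E_J^{a,w}(D)\to T_J^{a,w}
$$
as follows.
\begin{itemize}
\item If $J=\{i\}$, then $T_J[v_i^{-1}]/T_J$ is concentrated in weights greater than $d$. So localization at $v_i$ lands in $T_J$.
\item If $|J|\ge2$, then $T_J[v_i^{-1}]\cap T_J[v_{i'}^{-1}]=T_J$ for $i\ne i'$ by Lemma~\ref{lm:field}. So localization again lands in $T_J$, and does not depend on $i$.
\item We only use $J=\varnothing$ in weights $w<d$. There $T_\varnothing$ vanishes, and we put $\iota_\varnothing=0$.
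\end{itemize}

Put
$$
s_J=1+\sum_{i\in J}p^i,\qquad w_J=n+\sum_{i\in J}(p^i-1).
$$
Call $(a,w)$ \emph{$J$-admissible} if $a-w\le s_J$ and $w\le w_J-(b-d)$. Call it the \emph{$J$-corner} if moreover $a-w=s_J$ and $w=w_J$, which forces $d=b$. For $J=\{1,\dots,n-1\}$ we have $s_J=w_J=b$. So admissible weights are at most $d$, and they are less than $d$ for $J=\varnothing$.

\begin{lm}
\label{lm:ker}
In $J$-admissible bidegrees $\ker\iota_J$ is zero, except possibly at the $J$-corner. There it has dimension at most $\dim\cK[p]$.
\end{lm}

\begin{proof}
For $J=\varnothing$ combine Lemma~\ref{lm:base} and Corollary~\ref{cl:tors}(2). Assume the claim for $J$, and let $J'$, $v$, $q$ be as in~\eqref{eq:les}.

\emph{Step 1: $\iota_{J'}$ is surjective in each $J$-admissible bidegree.} Let $f\in T_{J'}$ have such a bidegree. By~\eqref{eq:loc} there is a class $c$ with $\iota_{J'}(c)=v^rf$ for some $r\geq0$. Suppose $r>0$. Then $c$ lies in a $J$-admissible bidegree other than the corner, and its image $\bar c\in\E_J^{**}(D)$ satisfies $\iota_J(\bar c)=0$. So $\bar c=0$ and $c=vc'$. Since $T_{J'}$ has no $v$-torsion, $\iota_{J'}(c')=v^{r-1}f$. Repeating this, we reach $r=0$.

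\emph{Step 2.} Let $0\neq c\in\ker\iota_{J'}$ have $J'$-admissible bidegree $(a,w)$. By~\eqref{eq:loc} there is $r\ge1$ with $v^{r-1}c\neq0$ and $v^rc=0$. By~\eqref{eq:les},
$$
v^{r-1}c=\delta(e),\qquad e\in\E_J^{a-1-2qr,\,w-qr}(D).
$$
This bidegree is $J$-admissible. It is the $J$-corner only if $r=1$ and $(a,w)$ is the $J'$-corner.

By Lemma~\ref{lm:field} and Step~1, some class coming from $\E_{J'}^{**}(D)$ has the same image under $\iota_J$ as $e$. Subtracting it does not change $\delta(e)$, so we may assume $e\in\ker\iota_J$. As $e\neq0$, it lies at the $J$-corner. Thus $c$ lies at the $J'$-corner and belongs to $\delta(\ker\iota_J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:lower}]
Let $J=\{1,\dots,n-1\}$. Let $\E$ be the quotient of $\MGL$ by all generators other than $v_1,\dots,v_{n-1}$, so that $\E/p=\E_J$. Let $C$ be the cokernel of
$$
\E^{2d,d}(U)\to\E^{2d,d}(\overline U).
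$$
The target is a finitely generated free $\ZZ_{(p)}$-module, and $C$ is finite by Corollary~\ref{cl:tors}(1). By Lemma~\ref{lm:LH}(2), $C$ surjects onto $\Ch^d(\overline U)$. So the number of cells of degree $d$ is at most $\dim C/p=\dim C[p]$.

Let $S\subseteq\E^{2d,d}(U)$ consist of the classes which become divisible by $p$ over $\overline k$. Division by $p$ gives a surjection $S/p\,\E^{2d,d}(U)\to C[p]$. On the other hand, $S/p\,\E^{2d,d}(U)$ embeds into $\E_J^{2d,d}(U)=\E_J^{2d,d}(D)$. Its image lies in $\ker\iota_J$, because $T_J^{2d,d}$ does not change under field extension.

The bidegree $(2d,d)$ is $J$-admissible, and it is the corner only for $d=b$. By Lemma~\ref{lm:ker} we conclude that $d=b$ and $\dim C[p]\le\dim\cK[p]$.
\end{proof}

\section{Morava motives of direct summands}
\label{sec:res}

\subsection{General result}
In Propositions~\ref{prop:iso} and~\ref{prop:group} we keep Assumption~\ref{assum}, and suppose that the $\K(n-1)$-motive of $U$ is split. Call a smooth projective variety \emph{$\KK(n)$-isotropic} if it carries a $\KK(n)$-class whose push-forward to the point is $1$.

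\begin{prop}
\label{prop:iso}
The variety $X$ is $\KK(n)$-isotropic.
\end{prop}

\begin{proof}
Adjoin function fields of norm varieties of symbols of degree $n+1$ repeatedly. We obtain a field $k_\infty$ with $\HH^{n+1}(k_\infty,\ZZ/p)=0$. By Theorem~\ref{tm:lower}, the indecomposable upper motive of $X$ over $k_\infty$ has no cells with $0<d_c\le b$. By Theorem~\ref{tm:upper}(1) and Corollary~\ref{cl:split}, its $\KK(n)$-motive is split. So $X$ is $\KK(n)$-isotropic over $k_\infty$, and hence over a finite subtower.

The norm varieties used are $\KK(n)$-isotropic by Theorem~\ref{tm:norm}(1). It remains to show that $X$ is $\KK(n)$-isotropic whenever $Y$ and $X_{k(Y)}$ are. Extend a class of degree $1$ on $X_{k(Y)}$ to a class $\xi$ on $X\times Y$. Its push-forward $\eta$ to $Y$ equals $1$ at the generic point, so it is invertible. If $\zeta$ has degree $1$ on $Y$, then $\xi\eta^{-1}\zeta$ has degree $1$ on $X\times Y$. Push it forward to $X$.
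\end{proof}

\begin{prop}
\label{prop:group}
We have $H_\FF=\FF[\Gamma]$ for a finite abelian $p$-group $\Gamma$, and the idempotent completion of $\cC$ for the theory $\KK(n)$ is the category of finite-dimensional $\Gamma$-graded vector spaces. Every element of $\Gamma$ occurs in $U$. Moreover,
$$
\dim\Gamma[p]\le\dim\cK[p],
$$
and $\Gamma$ is trivial if and only if $\cK=0$.
\end{prop}

\begin{proof}
Let $M\in\cC$ and $0\ne f\in\Rat(M)$. Choose $\xi\in V(M)^\vee$ with $\xi(f)=1$. The element $\rho=\langle\hat\xi,f\rangle\in\Rat(X)$ has $\e(\rho)=1$, so it is invertible. Let $\zeta\in\Rat(X)$ have degree $1$. The push-forward $g\in\Rat(M^\vee)$ of $\hat\xi\rho^{-1}\zeta$ along $X$ satisfies $\langle g,f\rangle=1$.

Applying this to $M^\vee\otimes M$, we see that the trace form on $\mathrm{End}_\cC(M)$ is non-degenerate. Nilpotent endomorphisms have trace zero, so this algebra is semi-simple. As in Jannsen's argument~\cite{Ja}, the idempotent completion of $\cC$ is then a semi-simple abelian category. By Tannakian duality~\cite{DM} and Proposition~\ref{prop:H}(1), it is the category of representations of $\mathbf G=\mathrm{Spec}\,H_\FF$.

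The group scheme $\mathbf G$ is infinitesimal and linearly reductive. By Nagata's theorem~\cite[IV, \S3, 3.6]{DG} it is diagonalizable. Its character group $\Gamma$ is a finite $p$-group. All characters occur in $V(U)$, since the matrix coefficients of $V(U)$ span $H_\FF$.

For the inequality we may assume that the $\Ch$-motive of $U$ is indecomposable, as $H_\FF$ depends only on $X$. The tangent space $\mathrm{Hom}(\Gamma,\FF)$ is spanned by $\mathrm{Hom}(\Gamma,\FF_p)$, whose elements satisfy $\partial^p=\partial$. By Theorem~\ref{tm:upper}(2), $\tau^{b+1}\subseteq\m_\FF^2$. So $\dim\Gamma[p]=\dim\m_\FF/\m_\FF^2$ is at most the number of cells with $0<d_c\le b$. Now apply Theorem~\ref{tm:lower}.

Finally, if $\Gamma$ is trivial, then $\m_{\K(n)}=0$. Hence $\cK=0$ by Corollary~\ref{cl:tors}(2), applied with $n+1$ in place of $n$.
\end{proof}

By Rost nilpotence, $\Gamma$ is the group of isomorphism classes of rank one summands of $\KK(n)$-motives of projective homogeneous varieties which split over $F$. These motives are invertible. For an extension $k'/k$ write $\Gamma_{k'}$ and $\cK_{k'}$ for the groups attached to $X_{k'}$. The map $\Gamma\to\Gamma_{k'}$ is surjective, since all elements of $\Gamma_{k'}$ occur in $U_{k'}$.

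\begin{tm}
\label{tm:main}
Let $M$ be a direct summand of the Chow motive, with $\ZZ_{(p)}$-coefficients, of a projective homogeneous variety of inner type. Assume that its $\K(n-1)$-motive is split. Then its $\KK(n)$-motive is a direct sum of invertible motives. They generate a finite $p$-group $\Gamma$, which is trivial if and only if $\cK(M)=0$.
\end{tm}

\begin{proof}
Choose $X$ and $U$ as in Lemma~\ref{lm:red}. A twist of $U$ is a summand of a tensor power of $M$, so the $\K(n-1)$-motive of $U$ is split. For the same reason, $X$ has a zero-cycle of degree prime to $p$ over every field $k'$ splitting $M$. Then $\HH^{n+1}(k',\QQ_p/\ZZ_p)$ injects into $\HH^{n+1}(k'(X),\QQ_p/\ZZ_p)$. As $F$ itself splits $M$, we get $\cK(M)=\cK$.

By Proposition~\ref{prop:group} and Rost nilpotence, $M$ is a direct sum of elements of $\Gamma$. They generate $\Gamma$, because every element of $\Gamma$ occurs in $U$.
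\end{proof}

\begin{cl}
\label{cl:inv}
Let $M$ be a non-split direct summand of the Chow motive, with $\ZZ_{(p)}$-coefficients, of a projective homogeneous variety of inner type. There is a least $n\geq1$ for which its $\K(n)$-motive is not split. For this $n$ some non-zero class in $\HH^{n+1}(k,\ZZ/p)$ vanishes over all fields splitting $M$.
\end{cl}

\begin{proof}
The $\K(0)$-motive of $M$ is split, since the variety has inner type. If all its Morava motives were split, then $U$ would have no cells of positive degree by Theorem~\ref{tm:lower}. Then $M$ would be split by Corollary~\ref{cl:split}. So $n$ exists, and Theorem~\ref{tm:main} applies.
\end{proof}

\subsection{The case $p=2$}
Keep the notation of Theorem~\ref{tm:main} and its proof, and let $p=2$. Rational cycles commute with the extension of coefficients from $\K(n)$ to $\KK(n)$, so $L_\alpha$ stays non-trivial for $\alpha\neq0$. Theorem~\ref{tm:LS} thus gives an injection $\cK[2]\to\Gamma[2]$. By Proposition~\ref{prop:group} it is an isomorphism
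\begin{equation}
\label{eq:two}
\cK_{k'}[2]\cong\Gamma_{k'}[2],\qquad\alpha\mapsto L_\alpha,
\end{equation}
natural in the extension $k'/k$. In particular, a field extension which is injective on $\cK$ is injective on $\Gamma$.

\begin{lm}
\label{lm:pf}
Let $\varphi$ be an anisotropic $(n+1)$-fold Pfister form with symbol $\gamma$, and $k'=k(\varphi)$. The maps $\Gamma\to\Gamma_{k'}$ and $\cK\to\cK_{k'}$ are surjective, with kernels $\Gamma\cap\{1,L_\gamma\}$ and $\cK\cap\{0,\gamma\}$.
\end{lm}

\begin{proof}
Apply Proposition~\ref{prop:group} to the Pfister quadric and its Rost motive, which has rank $2$. The only rank one motives of the kind considered which split over $k'$ are then $1$ and $L_\gamma$. This gives the first kernel. The second is given by Theorem~\ref{tm:quad}(1).

It remains to lift a class $\alpha'\in\cK_{k'}$. Its residue at a divisor of the quadric with function field $\kappa$ is a class of degree $n$ which dies over $\kappa(X)$. This residue is zero by Corollary~\ref{cl:tors}(2). By Theorem~\ref{tm:quad}(2), $\alpha'$ comes from a class $\alpha$ over $k$. Since $\alpha_F$ dies over $F(\varphi)$, it is $0$ or $\gamma_F$. So $\alpha$ or $\alpha+\gamma$ lies in $\cK$.
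\end{proof}

\begin{lm}
\label{lm:order}
One has $|\cK|=|\Gamma|$.
\end{lm}

\begin{proof}
We use induction on $|\Gamma|$, over all fields. The case of trivial $\Gamma$ is in Proposition~\ref{prop:group}. Otherwise choose $0\ne\beta\in\cK[2]$, write it as a sum of symbols, and kill them by a finite tower of Pfister quadrics. This kills $L_\beta$, so $|\Gamma|$ decreases. At each step the two kernels in Lemma~\ref{lm:pf} have the same order, because $L_\gamma\in\Gamma$ if and only if $\gamma\in\cK$.
\end{proof}

The splitting fields in the next lemma are those used in~\cite{LS}.

\begin{lm}
\label{lm:Y}
For $\beta\in\cK[2]$ there is a geometrically integral variety $Y$ with the following property. For every $k'/k$, the kernels of $\cK_{k'}\to\cK_{k'(Y)}$ and $\Gamma_{k'}\to\Gamma_{k'(Y)}$ are generated by $\beta_{k'}$ and $(L_\beta)_{k'}$, and both maps are surjective.
\end{lm}

\begin{proof}
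By the Milnor conjecture~\cite{OVV}, $\beta$ is the class of a quadratic form $\psi\in I^{n+1}(k)$. Let $Y$ be a component of its maximal orthogonal Grassmannian. The field $k'(Y)$ is stably isomorphic to the top of the generic splitting tower of $\psi_{k'}$. Purely transcendental extensions are injective on $\cK$, hence on $\Gamma$, so we may compute the kernels along this tower.

By the Arason--Pfister theorem, each form in the tower has dimension greater than $2^{n+1}$, except that the last one may be similar to an $(n+1)$-fold Pfister form, with symbol $\beta$. Steps of the first kind are injective on $\cK$ by Theorem~\ref{tm:quad}(1), hence on $\Gamma$. A step of the second kind is described by Lemma~\ref{lm:pf}. This determines the kernels. The map on $\Gamma$ is always surjective, so the map on $\cK$ is surjective by Lemma~\ref{lm:order}.
\end{proof}

\begin{tm}
\label{tm:main2}
In Theorem~\ref{tm:main} let $p=2$. Then $|\Gamma|=|\cK(M)|$. For every $L\in\Gamma$ there is $\alpha\in\cK(M)$ such that $L_{k'}$ and $\alpha_{k'}$ have the same order for all extensions $k'/k$. If $L$ has order at most $2$, then $L=L_\alpha$. If $\Gamma$ is killed by $2$, the $\K(n)$-motive of $M$ is a direct sum of Tate twists of the motives $L_\alpha$.
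\end{tm}

\begin{proof}
The first claim is Lemma~\ref{lm:order}. Let $L$ have order $2^r$. We use induction on $r$, over all fields. For $r\le1$ apply~\eqref{eq:two}.

Let $r\ge2$, write $L^{\otimes2^{r-1}}=L_\beta$, and take $Y$ from Lemma~\ref{lm:Y}. Over $k(Y)$ the motive $L$ has order $2^{r-1}$. By induction it is matched by a class in $\cK_{k(Y)}$, which we lift to $\alpha\in\cK$. Then $2^{r-1}\alpha\in\{0,\beta\}$.

Suppose that $2^{r-1}\alpha=0$, and put $\gamma=2^{r-2}\alpha$. Over $k(Y)$ the motives $L^{\otimes2^{r-2}}$ and $L_\gamma$ have order $2$ and the same splitting fields. They are therefore equal, by~\eqref{eq:two} and Lemma~\ref{lm:Y} applied to $\gamma_{k(Y)}$. So over $k$ the motive $L^{\otimes2^{r-2}}$ is $L_\gamma$ or $L_{\gamma+\beta}$. This is impossible, since it has order $4$. Hence $2^{r-1}\alpha=\beta$.

Now let $k'/k$ be arbitrary. If $\beta_{k'}\neq0$, then both $L_{k'}$ and $\alpha_{k'}$ have order $2^r$. If $\beta_{k'}=0$, passing to $k'(Y)$ changes neither order, by Lemma~\ref{lm:Y}. Over $k'(Y)\supseteq k(Y)$ the orders agree by the choice of $\alpha$.

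Finally, suppose that $\Gamma$ is killed by $2$, and return to the coefficients $\FF_2[v_n^{\pm1}]$. For $\alpha\in\cK$, composition pairs the rational morphisms $L_\alpha\to M$ with the rational morphisms $M\to L_\alpha$. This pairing is perfect, since it becomes perfect after extension of coefficients. For the same reason there are no non-zero rational morphisms between distinct $L_\alpha$. Homogeneous dual bases therefore split off from $M$ a sum of twists of the $L_\alpha$, at the level of rational cycles. This sum has the same rank as $M$, so it is isomorphic to $M$ by Rost nilpotence.
\end{proof}

\end{document}
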